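\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\shS}{\mathscr{S}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tor}{\mathrm{tor}}
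\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ob}{ob}

\title{A short proof of Picard rank jumping for K3 surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Shankar and Yang gave criteria for a family of K3 surfaces over a curve in characteristic $p>2$ to have infinitely many fibers of larger than generic Picard rank. We give a short proof of their theorem, in the generality of GSpin Shimura varieties. Their case analysis at supersingular points is replaced by a single inequality, which follows from a Gram determinant and a count of the roots of additive polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

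\section{Introduction}

By a theorem of Green \cite{Voi03} and Oguiso \cite{Ogs03}, a non-isotrivial family of complex K3 surfaces has a dense set of fibers whose Picard rank exceeds the generic one. Over a curve in characteristic $p$, the same holds for generically ordinary families, by Maulik--Shankar--Tang \cite{MST22} and Tayou \cite{Tay25}. It can fail for other families, and Jiang, Shankar and Yang \cite{JSY26} found conditions under which it remains true. The purpose of this paper is to give a simpler proof of their result.

\subsection{Exceptional families}\label{sub:exceptional}
Throughout, $k$ is an algebraically closed field of characteristic $p>2$. Let $(L,Q)$ be a quadratic lattice of signature $(b,2)$, self-dual at $p$, and put $N=b+2$. Let $\shS$ be the integral canonical model of the associated GSpin Shimura variety, at a neat level that is hyperspecial at $p$. It carries the Kuga--Satake abelian scheme $\cA$ and the special divisors $\cZ(m)$, $m\geq1$.

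Fix a smooth connected curve $C/k$, not necessarily proper, and a non-constant map $\iota\colon C\to\shS_k$ whose image lies in no special divisor. The \emph{Noether--Lefschetz (NL) locus} is the set of points of $C(k)$ that map to $\bigcup_m\cZ(m)$. The following curves have to be excluded.

\begin{definition}[\cite{JSY26}]
The map $\iota$ is \emph{exceptional} in two cases: when its image is supersingular, and when $L\otimes\bZ_p$ is a sum of hyperbolic planes and the image lies in the closure of the smallest non-supersingular Newton stratum.
\end{definition}

If $\iota$ is not exceptional, the K3 crystal at the generic point of $C$ has finite height $h$, and $2h<N$; see \S\ref{sub:newton}.

\subsection{Statement of results}

\begin{theorem}[{\cite[Theorem 1.4.1]{JSY26}}]\label{thm:main}
Assume that $\iota$ is not exceptional. Each of the following conditions implies that the NL locus is infinite, and hence Zariski dense in $C$.
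\begin{enumerate}[label=\upshape(\alph*)]
\item The connected-\'etale sequence of the enlarged formal Brauer group over $k(C)$ is not split.
\item $\End(\cA|_C)\otimes\bQ=\End(\cA)\otimes\bQ$.
\item For some prime $\ell\neq p$, the abelian schemes $\cA|_C$ and $\cA$ have the same $\ell$-adic monodromy group.
\end{enumerate}
\end{theorem}

For a family of K3 surfaces, the period map identifies special endomorphisms with divisor classes orthogonal to the generic Picard lattice \cite[Theorem 5.17]{MP15}. Theorem \ref{thm:main} therefore contains the K3 statements of \cite[\S1.2]{JSY26}.

\begin{corollary}
Let $\mathscr X\to C$ be a non-isotrivial family of K3 surfaces whose generic Picard lattice has discriminant prime to $p$, induced by a map $\iota\colon C\to\shS_k$ with $L$ of minimal rank. If $\iota$ is not exceptional and satisfies {\upshape(a)}, {\upshape(b)} or {\upshape(c)}, then the Picard rank jumps at infinitely many points of $C$.
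\end{corollary}

\subsection{Outline of proof}
As in \cite{MST22} and \cite{JSY26}, we compare global and local intersection numbers of $C$ with the special divisors.

\subsubsection{Local-global comparison}
We sum over \emph{all} $m$, including the multiples of $p$, with the weight $e^{-2\pi my}$, and let $y\to0$. In this limit a lattice is seen only through its discriminant, so neither local densities nor formulas for Eisenstein coefficients are needed. A supersingular point $P$ contributes
\[
I_P=\sum_{r\geq1}[\cL_{P,r}^\vee:\cL_{P,r}]^{-1/2},
\]
where $\cL_{P,r}$ is the lattice of formal special endomorphisms that lift to order $r$ along $C$. Let $h_P$ be the order at $P$ of the $h$th Hasse invariant. If the NL locus is finite, then $\sum_P I_P\geq\sum_P h_P/(p^h-1)$.

\subsubsection{Decay at supersingular points}
The core of the paper is the opposite inequality $I_P\leq h_P/(p^h-1)$, together with its case of equality. We attach to $P$ two integers $e\leq h_P$ and $n\geq h$. One Gram determinant shows that the first $e$ terms of $I_P$ add up to at most $p^{-n}e$. A bound for the kernel of multiplication by $p$ then shows that the remaining terms add up to at most $p^{-n}I_P$. Thus
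\[
I_P\leq p^{-n}(e+I_P),\qquad\text{that is,}\qquad I_P\leq\frac{e}{p^n-1}.
\]
We never determine the lattices $\cL_{P,r}$ or look for a rapidly decaying sublattice, and the argument is the same for every height, Artin invariant and type of $L\otimes\bZ_p$. It takes the place of \cite[\S\S4--7]{JSY26}.

\subsubsection{Algebraization}
Equality forces $N-2h$ independent formal special endomorphisms to extend over the completion of $C$ at $P$. This contradicts each of (a), (b) and (c).

\subsection{Prior and related work}
The local-global strategy goes back to Chai--Oort \cite{CO06} and Charles \cite{Cha18}. The idea of using the global intersection number to rule out short special endomorphisms that lift far is from \cite{SSTT22} and \cite{MST22}. The comparison with the $h$th Hasse invariant and the description of the extreme case are due to \cite{JSY26}. Section \ref{sec:alg} follows the plan of \cite[\S8]{JSY26}, which builds on \cite{Jia23}.

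The local argument also has antecedents. The use of horizontal sections to compute obstructions is taken from \cite{MST22}. The inclusion in Lemma \ref{lem:timesp} appears, for superspecial points, in \cite[\S5.2]{JSY26}. Our proof of that lemma was suggested by Artin's obstruction map into the formal Brauer group \cite{Art74} and by Hazewinkel's functional equation for the logarithm of a formal group \cite{Haz78}. The forms $\la x,\sigma^jx\ra$ of Section \ref{sec:first} occur in \cite{MST22} and \cite{JSY26}, and the latter paper applies Moore determinants to leading coefficients. What is new here is the sum over all $m$, the recursive bound for $I_P$, and the determinant estimate of Lemma \ref{lem:gram}.

For generically ordinary curves, Jiang and Shankar \cite{JS26} have since obtained finer results about individual divisors $\cZ(m)$; see also \cite{Hua26}. Our averaging gives no information on which $m$ occur. In particular, unlike the method of \cite{JSY26}, it does not restrict $m$ to be prime to $p$. No such restriction is part of Theorem \ref{thm:main}.

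\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls special endomorphisms and Hasse invariants. Section \ref{sec:global} reduces Theorem \ref{thm:main} to a local inequality and an algebraization statement. The inequality is proved in Sections \ref{sec:local}--\ref{sec:first}, and the algebraization statement in Section \ref{sec:alg}. No result of \cite{JSY26}, and no decay estimate from any other paper, is used.

\section{Preliminaries on GSpin Shimura varieties}\label{sec:prelim}

\subsection{Basic setup}\label{sub:setup}
References for this subsection are \cite[\S\S3--5]{MP16} and \cite[\S4]{AGHMP18}. Put $V=L\otimes\bQ$ and $\la x,y\ra=Q(x+y)-Q(x)-Q(y)$. Let $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$.

The first cohomology $\mathbb H_?$ of $\cA$, for $?\in\{\ell,\dR,\cris\}$, is modelled on the Clifford algebra $\Cl(V)$. Left multiplication by $V$ gives quadratic subobjects $\bL_?\subset\End(\mathbb H_?)$ of rank $N$. Rationally, antisymmetrized composition embeds each $\wedge^d\bL_?$ in $\End(\mathbb H_?)$. Left multiplication by a generator of $\wedge^NV$ agrees with right multiplication up to the grading. It therefore defines an element $\zeta\in\End(\cA)\otimes\bQ$, whose realizations trivialize $\det\bL_?\otimes\bQ$.

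The pairings on $\bL_\dR$ and $\bL_\cris$ are perfect. The Hodge filtration is $\omega\subset\omega^\perp\subset\bL_\dR$, where the Hodge bundle $\omega$ is an isotropic line. The Frobenius $\Phi$ of $\bL_\cris[1/p]$ satisfies $\la\Phi x,\Phi y\ra=\sigma\la x,y\ra$. The operator $p\Phi$ preserves $\bL_\cris$, and $\Phi x$ is integral when $x$ reduces into $\omega^\perp$. On $\shS_k$ there is a second isotropic line $\omega_c\subset\bL_\dR$, the conjugate line, and $p\Phi$ and $\Phi$ induce $p$-linear maps
\begin{equation}\label{eq:zip}
\varphi_{-1}\colon\bL_\dR/\omega^\perp\to\omega_c,\qquad \varphi_0\colon\omega^\perp/\omega\to\omega_c^\perp/\omega_c
\end{equation}
whose linearizations are isomorphisms. These data form the \emph{$F$-zip} of $\shS_k$.

An endomorphism of a pullback of $\cA$ is \emph{special} if its realizations lie in the $\bL_?$. A \emph{formal special endomorphism} is an endomorphism of the $p$-divisible group whose realization lies in $\bL_\cris$. Over a connected base both conditions can be checked at one point. Special endomorphisms form a positive definite lattice of rank at most $N$, with $v\circ v=Q(v)$, and $\cZ(m)$ classifies those with $Q(v)=m$.

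\begin{notation}
Let $P\in C(k)$, with local parameter $t$. We write $L_{P,r}$ (resp.\ $\cL_{P,r}$) for the special (resp.\ formal special) endomorphisms over $k[t]/(t^r)$. By rigidity these form decreasing chains. Put $\cL_P=\cL_{P,1}$ and $\cL_{P,\infty}=\bigcap_r\cL_{P,r}$.
\end{notation}

\subsection{Heights and Hasse invariants}\label{sub:newton}
At a geometric point, $\bL_\cris$ either has all slopes $0$, and the point is \emph{supersingular}, or has slopes $-1/h,0,1/h$ with multiplicities $h,N-2h,h$, and the point has \emph{height} $h$. In the second case the slope decomposition is integral \cite[Theorem 1.6.1]{Kat79}, so the formal special endomorphisms form a self-dual $\bZ_p$-lattice of rank $N-2h$.

Suppose that $2h=N$. The two slope summands are then isotropic and dual to each other, so $\det\bL_\cris$ has a $\Phi$-invariant generator of norm $(-1)^h$. Comparing it with $\zeta$ gives $\det V\in(-1)^h\bQ_p^{\times2}$. Hence $L\otimes\bZ_p$ is a sum of hyperbolic planes, and the point lies in the smallest non-supersingular stratum. From now on $\iota$ is not exceptional and $h$ denotes its generic height. We have just seen that $2h<N$.

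Locally on $C$, choose a generator $\xi$ of $\omega$, a section $\eta$ of $\bL_\dR$ with $\la\eta,\xi\ra=1$, and a $p$-linear endomorphism $\Phi_0$ of $\bL_\dR$ that induces $\varphi_0$. Put $u=\varphi_{-1}(\eta)$ and
\begin{equation}\label{eq:aj}
a_j=\la\Phi_0^{j-1}u,\xi\ra\qquad(j\geq1).
\end{equation}
By \cite[Proposition 3, Lemma 5]{Ogu01}, the height of a point is the least $j$ such that $a_j$ is nonzero there, and all $a_j$ vanish at a supersingular point. Thus $a_1=\dots=a_{h-1}=0$ on $C$, and $a_h\neq0$. A change of $\eta$ or $\Phi_0$ changes $\Phi_0^{h-1}u$ by a combination of $u,\dots,\Phi_0^{h-2}u$, so it does not affect $a_h$. Replacing $\xi$ by $c\xi$ multiplies $a_h$ by $c^{1-p^h}$. We obtain a nonzero section
\[
\Ha=a_h\,\xi^{\otimes(p^h-1)}\in H^0\bigl(C,\omega^{\otimes(p^h-1)}\bigr)
\]
that depends only on the $F$-zip. Put $h_P=\ord_P\Ha$.

Finally, the \emph{enlarged formal Brauer group} $\Psi$ is the $p$-divisible group over $k(C)$ whose Dieudonn\'e crystal is the quotient of $\bL_\cris$ by its saturated subcrystal of slope $-1/h$.

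\section{Intersection theory}\label{sec:global}

Let $\overline C$ be the smooth compactification of $C$. We enlarge $C$ to the largest open subset of $\overline C$ that maps to $\shS_k$. This affects neither the hypotheses nor the conclusion of Theorem \ref{thm:main}.

\subsection{Reduction to a local statement}
For a quadratic lattice $M$ over $\bZ$ or $\bZ_p$, put $\vol(M)=[M^\vee:M]^{-1/2}$. If $M'\subset M$ has finite index, then $\vol(M')=\vol(M)/[M:M']$.

\begin{definition}
Let $\cP$ be the set of $P\in C(k)$ for which $L_{P,1}$ has rank $N$. Such points are supersingular, so $\cP$ is finite. For a supersingular point $P$, put
\[
I_P=\sum_{r\geq1}\vol(\cL_{P,r}).
\]
\end{definition}

Theorem \ref{thm:main} will follow from the next three statements.

\begin{proposition}\label{prop:global}
Suppose that $b\geq2$ and that the NL locus is finite. Then $\cP$ is not empty, and
\[
\sum_{P\in\cP}I_P\geq\sum_{P\in\cP}\frac{h_P}{p^h-1}.
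\]
\end{proposition}

\begin{theorem}\label{thm:local}
At every supersingular point, $I_P\leq h_P/(p^h-1)$. If equality holds, the image of $\cL_{P,\infty}$ in $\cL_P/p\cL_P$ has dimension $N-2h$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Put $d=N-2h$. Suppose that, for some $P\in\cP$, the image of $\cL_{P,\infty}$ in $\cL_P/p\cL_P$ has dimension $d$. Then the connected-\'etale sequence of $\Psi$ splits, and there is a nonzero $\psi\in\End(\cA|_C)\otimes\bQ$ whose $\ell$-adic realization lies in $\wedge^d\bL_\ell\otimes\bQ$ for every $\ell\neq p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming these statements]
First let $b=1$. Then $\shS_k$ is a curve, so $\iota(C)$ contains infinitely many non-supersingular points defined over finite fields. The even Clifford algebra $\Cl^+(V)$ is a quaternion algebra, and multiplication by $\zeta$ carries its trace zero part to $V$. At each of these points the Frobenius endomorphism is not a scalar, and all its realizations lie in the even Clifford algebra. Its trace zero part, multiplied by $\zeta$ and a suitable integer, is a nonzero special endomorphism. So the NL locus is infinite.

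Now let $b\geq2$, and suppose that the NL locus is finite. By Proposition \ref{prop:global}, equality holds in Theorem \ref{thm:local} at some $P\in\cP$. Hence Theorem \ref{thm:alg} applies, and (a) fails. On each geometric component of $\shS$, the monodromy of $\bL_\ell$ is Zariski dense in $\mathrm{SO}(V)$. In characteristic zero this is Borel's density theorem, and it passes to $\shS_k$ by \cite[Corollary 4.1.11]{MP19}. Since $0<d<N$, the group $\mathrm{SO}(V)$ fixes no nonzero vector of $\wedge^dV$. Thus $\psi$ is invariant under the monodromy of $C$ but not under that of $\shS$, and (b) and (c) fail as well.
\end{proof}

\subsection{Global intersection numbers}\label{sub:inputs}
Assume in this subsection that $b\geq3$ and that $L$ is a maximal lattice. Let $\cM$ be the integral model over $\bZ_{(p)}$ at the level given by the units of $\Cl(L\otimes\widehat\bZ)$. It carries divisors $\cZ(m,\mu)$ for $\mu\in L^\vee/L$, with $\cZ(m,0)=\cZ(m)$. Let $\cM^\tor$ be the toroidal compactification attached to a smooth cone decomposition, and denote closures in it by a bar. We use the following facts from \cite{Tay25}, which rest on \cite{HMP20} and \cite{BZ22}. They concern the Shimura variety alone and involve no curve.

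\begin{theorem}[{\cite[Theorem 3.1, \S4, \S2.4]{Tay25}}]\label{thm:tayou}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item There are real linear combinations $\mathcal B(m,\mu)$ of the boundary divisors such that the series of divisor classes
\[
-[\omega]\,\mathfrak e_0+\sum_{\mu}\sum_{m>0}\bigl[\overline{\cZ(m,\mu)}+\mathcal B(m,\mu)\bigr]q^m\mathfrak e_\mu
\]
is a modular form of weight $N/2$ for the Weil representation of $L$.
\item The multiplicities in $\mathcal B(m,0)$ are $o(m^{b/2})$.
\item On the completion of $\cM^\tor$ at a geometric point of a boundary stratum of codimension one, there is a homomorphism $v\mapsto s_v$ from a positive definite lattice $M$ of rank at most $b-1$ to the sections of $\mathbb G_m$ or of an elliptic curve, with the following property. The divisor $\overline{\cZ(m)}$ is the sum, over $v\in M$ with $Q(v)=m$, of the loci where $s_v$ is the identity.
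\end{enumerate}
\end{theorem}

We need two more standard facts. A power of $\omega$ descends to an ample bundle on the minimal compactification \cite[\S5.2]{MP19}. Also, at neat level and for a suitable cone decomposition, the $F$-zip \eqref{eq:zip} extends to the toroidal compactification, with the canonical extension of $\omega$ as its Hodge line \cite[Theorem 6.2.1]{GK19}.

\subsection{Local-global comparison}

\begin{proof}[Proof of Proposition \ref{prop:global}]
\emph{Step 1: reductions.} The statement involves $\cA$ only up to prime-to-$p$ isogeny, and a finite \'etale cover of $C$ multiplies both sums by its degree. We may therefore shrink the level and assume that $L$ is maximal.

If $b=2$, replace $L$ by a maximal lattice containing $L\oplus\bZ v_0$, where $Q(v_0)=1$. Up to prime-to-$p$ isogeny, this adds the constant summand spanned by $v_0$ to $\bL_\cris$ and to every lattice of special endomorphisms \cite[\S4.4]{AGHMP18}. The summand is self-dual at $p$, so $\cP$, $I_P$, $h$ and $h_P$ do not change. We call this the \emph{enlarged case}, and let $b=3$ and $N=5$ refer to the new lattice.

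Let $\mathcal N$ be the set of positive non-squares in the enlarged case, and of all positive integers otherwise. In either case $b\geq3$, and the divisors $\overline{\cZ(m)}$ with $m\in\mathcal N$ meet $\overline C$ only inside one finite set $\Sigma$.

Each point of $\overline C$ over a zero-dimensional cusp determines a rational ray, through the orders of the toric characters. After refining the cone decomposition to contain these rays, $\overline C$ meets the boundary only in strata of codimension one. Put $\delta=\deg(\omega|_{\overline C})$. As $\iota$ is not constant, $\delta>0$. As the $F$-zip extends to $\overline C$, the section $\Ha$ has no poles. Therefore
\begin{equation}\label{eq:hasse}
\sum_{P\in\cP}h_P\leq(p^h-1)\delta,
\end{equation}
and it is enough to prove that $\delta\leq\sum_{P\in\cP}I_P$.

\emph{Step 2: the global sum.} Taking degrees on $\overline C$ in Theorem \ref{thm:tayou}(i) gives a modular form $\sum_\mu F_\mu\mathfrak e_\mu$ with constant term $-\delta\mathfrak e_0$. Its weight exceeds $2$, so its coefficients are $O(m^{b/2})$. By (ii),
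\begin{equation}\label{eq:hecke}
\overline C\cdot\overline{\cZ(m)}=O(m^{b/2}).
\end{equation}
In signature $(b,2)$, the transformation law under $\tau\mapsto-1/\tau$ reads
\[
y^{N/2}F_0(iy)=-\vol(L)\sum_\mu F_\mu(i/y).
\]
The right side tends to $\vol(L)\delta$ as $y\to0$. The boundary terms contribute $o(y^{-N/2})$ to $F_0(iy)$ by (ii), and the square values of $m$ contribute $O(y^{-(N-1)/2})$. Hence
\begin{equation}\label{eq:limit}
\lim_{y\to0}\,y^{N/2}\sum_{m\in\mathcal N}\bigl(\overline C\cdot\overline{\cZ(m)}\bigr)e^{-2\pi my}=\vol(L)\,\delta.
\end{equation}

\emph{Step 3: a uniform bound.} At a boundary point $P$, let $L_{P,r}$ be the group of $v\in M$ such that $s_v$ is the identity modulo $t^r$, in the notation of (iii). By (iii) and the moduli interpretation of $\cZ(m)$, the intersection multiplicity at any $P\in\overline C$ is
\begin{equation}\label{eq:iP}
i_P(m)=\sum_{r\geq1}\#\{v\in L_{P,r}:Q(v)=m\}.
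\end{equation}
In the enlarged case $i_P(1)=\infty$, so some $v_0$ of norm $1$ lies in every $L_{P,r}$; put $\Lambda_P=\bZ v_0$. Otherwise put $\Lambda_P=0$. Writing $|v|=Q(v)^{1/2}$, we claim that
\begin{equation}\label{eq:long}
|v|\gg r^{1/b}\qquad\text{for all }v\in L_{P,r}\smallsetminus\Lambda_P.
\end{equation}
If $Q(v)\in\mathcal N$, then $r\leq i_P(Q(v))\ll|v|^b$ by \eqref{eq:hecke}. In the enlarged case we apply this to one of $v$, $v+v_0$, $v-v_0$. Their lengths cannot all be integers: the strict triangle inequality would make them equal, against the parallelogram law. This proves \eqref{eq:long}.

A lattice with successive minima $m_i$ has $O(\prod_i(1+Y/m_i))$ vectors of length at most $Y$. For $L_{P,r}$ we have $m_1\geq1$, and $m_i\gg r^{1/b}$ for $i\geq2$. Moreover, $L_{P,r}\smallsetminus\Lambda_P$ has no vector of length at most $Y$ unless $Y\gg r^{1/b}$. So for every $Y$ it has $O(Y^Nr^{-(b+1)/b})$ such vectors. By partial summation,
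\[
\theta_{P,r}(y):=y^{N/2}\sum_{v\in L_{P,r}\smallsetminus\Lambda_P}e^{-2\pi Q(v)y}\ll r^{-1-1/b}\qquad\text{uniformly in }y>0.
\]

\emph{Step 4: passing to the limit.} By \eqref{eq:limit}, \eqref{eq:iP} and dominated convergence,
\[
\vol(L)\,\delta\leq\sum_{P\in\Sigma}\sum_{r\geq1}\lim_{y\to0}\theta_{P,r}(y).
\]
The limit is $0$ if $L_{P,r}$ has rank less than $N$. Otherwise $P\in\cP$, and the limit is the Gaussian integral $\vol(L_{P,r})$. In that case, for $\ell\neq p$, the integral lattice $L_{P,r}\otimes\bZ_\ell$ embeds isometrically in $V\otimes\bQ_\ell$. It therefore embeds in $L\otimes\bZ_\ell$, since all maximal lattices in $V\otimes\bQ_\ell$ are isometric. Also $L_{P,r}\otimes\bZ_p\subset\cL_{P,r}$. Hence $\vol(L_{P,r})\leq\vol(L)\vol(\cL_{P,r})$, and $\delta\leq\sum_{P\in\cP}I_P$.
\end{proof}

\section{Local structure at a supersingular point}\label{sec:local}

In Sections \ref{sec:local}--\ref{sec:first} we fix a supersingular point $P$ and write $\cL$, $\cL_r$, $\cL_\infty$ for $\cL_P$, $\cL_{P,r}$, $\cL_{P,\infty}$. Let $R=W[\![t]\!]$, with $\sigma(t)=t^p$. Let $\bL$ be the value of $\bL_\cris$ on $R$, and put $\bL_P=\bL/t\bL$. By Dieudonn\'e theory $\cL=\bL_P^{\Phi=1}$, and this lattice has rank $N$. We identify each $v\in\cL$ with its horizontal extension over $K[\![t]\!]$, which is again fixed by $\Phi$. Thus
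\begin{equation}\label{eq:dwork}
\bL\otimes_RK[\![t]\!]=\cL\otimes_{\bZ_p}K[\![t]\!],\qquad\Phi=1\otimes\sigma,
\end{equation}
compatibly with the pairings.

\subsection{Setting up the crystal}
We use the structure theorem of Ogus for supersingular K3 crystals.

\begin{theorem}[{\cite[\S3]{Ogu79}}]\label{thm:ogus}
There is an orthogonal decomposition $\cL=\cL'\oplus\cL''$ in which $\cL'$ is self-dual and $\cL''=p(\cL'')^\vee$ has rank $2\sigma_0\geq2$. There is a vector $\epsilon$ such that $\epsilon,\sigma\epsilon,\dots,\sigma^{2\sigma_0-1}\epsilon$ is a basis of $(\cL'')^\vee\otimes W$ and
\[
\bL_P=\cL\otimes W+W\sigma\epsilon+\dots+W\sigma^{\sigma_0}\epsilon.
\]
\end{theorem}

In particular $\vol(\cL)=p^{-\sigma_0}$, and
\begin{equation}\label{eq:epsilon}
\sigma^j\epsilon\in\bL_P\quad(1\leq j\leq\sigma_0),\qquad\epsilon\notin\bL_P,\qquad\sigma^{\sigma_0+1}\epsilon\notin\bL_P.
\end{equation}
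So $p\epsilon$ is a primitive vector of $\bL_P$. If $x\in\bL_P$ reduces into $\omega^\perp$, then $\sigma\la x,p\epsilon\ra=p\la\Phi x,\sigma\epsilon\ra\in pW$. Hence $p\epsilon$ reduces to a generator of $\omega$ at $P$. We can therefore choose $\xi\in\bL$ that generates $\omega$ modulo $p$ and satisfies
\[
\xi(0)=p\epsilon.
\]
Choose $\eta\in\bL$ with $\la\eta,\xi\ra=1$. Put $u=p\Phi\eta$ and $\Phi_0x=\Phi(x-\la x,\xi\ra\eta)$. Then $u\in\bL$ is nonzero modulo $(p,t)$, the operator $\Phi_0$ preserves $\bL$, and
\begin{equation}\label{eq:Phi}
\Phi x=\Phi_0x+p^{-1}\sigma\la x,\xi\ra\,u.
\end{equation}
These choices lift those of \S\ref{sub:newton}, and from now on \eqref{eq:aj} defines elements $a_j\in R$.

\begin{notation}
Let $e_j\in[1,\infty]$ be the $t$-adic order of $a_j\bmod p$, and let $\alpha_j\in k^\times$ be its leading coefficient when $e_j<\infty$. Put
\[
e=\min_je_j,\qquad n=\min\{j:e_j=e\}.
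\]
Since $e_j=\infty$ for $j<h$ and $e_h=h_P$, we have $e\leq h_P$ and $n\geq h$.
\end{notation}

\subsection{Periods of special endomorphisms}
The \emph{period} of $v\in\cL$ is $\lambda_v=\la v,\xi\ra\in K[\![t]\!]$. For $r\geq1$, put $J_r=pR+t^rK[\![t]\!]$.

\begin{lemma}\label{lem:lift}
We have $\cL_r=\{v\in\cL:\lambda_v\in J_r\}$. For $v\in\cL_r$, the coefficient of $t^r$ in $\lambda_v$ lies in $W$. Its reduction defines a homomorphism $\ob_r\colon\cL_r\to k$ with kernel $\cL_{r+1}$.
\end{lemma}

\begin{proof}
For $v\in\cL$, the equation $\Phi v=v$ and \eqref{eq:Phi} give $\lambda_v(0)\in pW$. This is the first claim for $r=1$. Assume that claim for $r$, and let $v\in\cL_r$.

Let $D$ be the $p$-adically completed divided power envelope of $(t^r)\subset R$. The crystalline realization of $v$ is a horizontal element of $\bL\otimes_RD$, so its image over $K[\![t]\!]$ is the horizontal extension of $v$. Elements of $D$ have integral coefficients in degrees at most $r$. Give the ideal $(t^r)\subset k[t]/(t^{r+1})$ its trivial divided powers. The divided power map $D\to k[t]/(t^{r+1})$ is then truncation followed by reduction modulo $p$. By Grothendieck--Messing theory \cite[Proposition 5.16]{MP16}, $v$ lifts to $k[t]/(t^{r+1})$ if and only if its realization over that ring is orthogonal to $\omega$. This means exactly that $\lambda_v\in J_{r+1}$.
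\end{proof}

\begin{lemma}\label{lem:functional}
For $v\in\cL$, the series $\lambda=\lambda_v-\lambda_v(0)$ satisfies
\[
\lambda-p^{-1}\sum_{j\geq1}a_j\,\sigma^j(\lambda)\in tR.
\]
\end{lemma}

\begin{proof}
Choose $v'\in\bL$ congruent to $v$ modulo $t$. After adding a multiple of $t\eta$, we may assume that $\la v',\xi\ra=\lambda_v(0)\in pW$. Then $\Phi v'-v'\in t\bL$. The vector $w=v-v'$ vanishes at $t=0$ and has $\la w,\xi\ra=\lambda$. Since $w-\Phi w=\Phi v'-v'$, equation \eqref{eq:Phi} gives
\[
(1-\Phi_0)w\in p^{-1}\sigma(\lambda)u+t\bL.
\]
Apply the $t$-adically convergent series $\sum_{j\geq0}\Phi_0^j$, and pair with $\xi$.
\end{proof}

\section{Decay of special endomorphisms}\label{sec:decay}

\subsection{Multiplication by $p$}
For integers $s\geq0$, put
\[
f(s)=\min_{j\geq1}\,(e_j+p^js),
\]
and let $j(s)$ be the least index attaining the minimum. Then $f(0)=e$, $j(0)=n$, and
\begin{equation}\label{eq:gap}
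0<f(s+1)-f(s)\leq p^{j(s)}.
\end{equation}
For $s\geq1$, let $\Pi_s(X)=\sum_j\alpha_jX^{p^j}$, summed over the indices that attain $f(s)$. These indices lie between $j(s)$ and $j(s-1)$, because $e_j+p^js$ grows faster in $s$ when $j$ is larger. So $\Pi_s$ has at most $p^{j(s-1)-j(s)}$ distinct roots in $k$.

\begin{lemma}\label{lem:timesp}
Let $s\geq1$ and $v\in\cL_s$. Then $pv\in\cL_{f(s)}$, and $\ob_{f(s)}(pv)=\Pi_s(\ob_s(v))$.
\end{lemma}

\begin{proof}
Write $a_j=pa_j'+a_j''$ with $a_j'\in R$ and $a_j''\in t^{e_j}R$, where $t^\infty=0$. Let $\Theta=\sum_{j\geq1}a_j'\sigma^j$, an operator on $tK[\![t]\!]$. With $\lambda=\lambda_v-\lambda_v(0)$, Lemma \ref{lem:functional} gives
\[
(1-\Theta)(p\lambda)\in\sum_{j\geq1}a_j''\,\sigma^j(\lambda)+ptR.
\]
By Lemma \ref{lem:lift}, $\lambda\in ct^s+ptR+t^{s+1}K[\![t]\!]$ for some $c\in W$ lifting $\ob_s(v)$. The right side above is therefore contained in
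\[
c't^{f(s)}+ptR+t^{f(s)+1}K[\![t]\!],
\]
where $c'\in W$ lifts $\Pi_s(\ob_s(v))$. This set is stable under $(1-\Theta)^{-1}=\sum_i\Theta^i$, since $\Theta$ preserves $ptR$ and raises $t$-adic orders. So it contains $p\lambda$, and we conclude by Lemma \ref{lem:lift}.
\end{proof}

In particular $p\cL\subset\cL_{e+1}$, and every $\cL_r$ has finite index in $\cL$.

\begin{corollary}\label{cor:kernel}
For $s\geq0$, multiplication by $p$ induces a map
\begin{equation}\label{eq:timesp}
\cL/\cL_{s+1}\longrightarrow\cL_{e+1}/\cL_{f(s)+1}
\end{equation}
whose kernel has order at most $p^{n-j(s)}$.
\end{corollary}

\begin{proof}
The map is defined because $f(s+1)>f(s)$. Filter its kernel by the images of $\cL_1,\dots,\cL_{s+1}$. By Lemma \ref{lem:timesp}, $\ob_i$ embeds the $i$th graded piece in the set of roots of $\Pi_i$. So the order is at most $\prod_{i=1}^sp^{j(i-1)-j(i)}=p^{n-j(s)}$.
\end{proof}

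\subsection{Estimating $I_P$}
The one further input concerns the lattices $\cL_1,\dots,\cL_{e+1}$. It is proved in Section \ref{sec:first}.

\begin{proposition}\label{prop:first}
We have $\sum_{r=1}^e\vol(\cL_r)\leq p^{-n}e$ and $[\cL:\cL_{e+1}]\geq p^{2n}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local} assuming Proposition \ref{prop:first}]
By Corollary \ref{cor:kernel},
\[
[\cL_{e+1}:\cL_{f(s)+1}]\geq p^{j(s)-n}[\cL:\cL_{s+1}],
\]
and equality can hold only if \eqref{eq:timesp} is surjective. Together with \eqref{eq:gap} and Proposition \ref{prop:first}, this gives
\begin{equation}\label{eq:block}
\sum_{f(s)<r\leq f(s+1)}\vol(\cL_r)\leq p^{j(s)}\vol(\cL_{f(s)+1})\leq\frac{p^n\vol(\cL_{s+1})}{[\cL:\cL_{e+1}]}\leq p^{-n}\vol(\cL_{s+1}).
\end{equation}
Let $I(T)=\sum_{r\leq T}\vol(\cL_r)$. Summing \eqref{eq:block} over $0\leq s<T$ and adding the first $e$ terms, we get
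\[
I(T)\leq I(f(T))\leq p^{-n}e+p^{-n}I(T).
\]
Hence $I_P$ is finite, and
\[
I_P\leq\frac e{p^n-1}\leq\frac{h_P}{p^h-1}.
\]

Suppose that $I_P=h_P/(p^h-1)$. Then $n=h$ and $I_P=p^{-n}(e+I_P)$, so \eqref{eq:block} consists of equalities for every $s$. Thus $[\cL:\cL_{e+1}]=p^{2h}$, and every map \eqref{eq:timesp} is surjective. It follows that $\cL_r+p\cL=\cL_{e+1}$ for all $r>e$. By compactness $\cL_\infty+p\cL=\cL_{e+1}$, and $\cL_{e+1}/p\cL$ has dimension $N-2h$.
\end{proof}

\section{First order decay}\label{sec:first}

\subsection{A Gram determinant}
In the next lemma, $\sigma$ acts on $k[t]$ as the $p$th power map.

\begin{lemma}\label{lem:gram}
Let $U$ be a nondegenerate quadratic space over $\bF_p$, let $x\in U\otimes tk[t]$, and put $q_j=\la x,\sigma^jx\ra$. Let $e,g\geq1$. Suppose that $\ord q_j\geq e$ for all $j\geq0$, with equality for $j=g$ and strict inequality for $j>g$. Then the subspaces $U_r=\{v\in U:\ord\la v,x\ra\geq r\}$ satisfy
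\[
[U:U_e]\geq p^{2g},\qquad\sum_{r=1}^e[U:U_r]^{-1}\leq p^{-g}e.
\]
\end{lemma}

\begin{proof}
Deleting the terms of degree at least $e$ from $x$ changes neither $U_1,\dots,U_e$ nor the $q_j$ modulo $t^{e+1}$. So assume that $\deg x<e$.

Consider the matrix $G=(\la\sigma^ix,\sigma^jx\ra)_{0\leq i,j<2g}$, whose $(i,j)$ entry is $\sigma^{\min(i,j)}(q_{|i-j|})$. We claim that
\begin{equation}\label{eq:det}
\ord\det G=2e(1+p+\dots+p^{g-1}).
\end{equation}
The term of $\det G$ indexed by a permutation $\pi$ has order at least $e\sum_ip^{\min(i,\pi(i))}$, and strictly more if $|i-\pi(i)|>g$ for some $i$. An integer $l$ can equal $\min(i,\pi(i))$ only for $i=l$ or $i=\pi^{-1}(l)$. So the order is at least the right side of \eqref{eq:det}. Equality requires $\pi(l)>l$ and $\pi^{-1}(l)>l$ for all $l<g$, which means that $\pi$ exchanges $\{0,\dots,g-1\}$ with its complement. Then $|i-\pi(i)|$ has average $g$, so equality also requires $\pi(i)=i\pm g$ for all $i$. This one permutation does attain the bound, and \eqref{eq:det} follows.

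Choose a basis $v_1,v_2,\dots$ of $U$ adapted to the flag $U=U_1\supset\dots\supset U_e$. Number it so that the orders $c_i$ of the polynomials $x_i=\la v_i,x\ra$ are nondecreasing. Each $c_i$ is less than $e$ or infinite, and $[U:U_r]=p^{\#\{i\,:\,c_i<r\}}$ for $r\leq e$.

We have $G=XBX^{\mathrm t}$, where $X$ is the Moore matrix with rows $(x_i^{p^j})_i$, $0\leq j<2g$, and $B$ is the Gram matrix of the dual basis. By \eqref{eq:det} and the Cauchy--Binet formula, some $2g\times2g$ minor of $X$ has order at most $e(p^g-1)/(p-1)$. This minor is nonzero, so $c_{2g}<e$, which is the first assertion. By the rearrangement inequality, each of its terms has order at least $\sum_{i=1}^{2g}p^{2g-i}c_i$. Hence
\[
\sum_{i=1}^{2g}(p-1)p^{-i}c_i\leq(p^{-g}-p^{-2g})e.
\]
Finally, for $r\leq e$,
\[
[U:U_r]^{-1}\leq p^{-\#\{i\leq2g\,:\,c_i<r\}}=p^{-2g}+\sum_{i\leq2g,\ c_i\geq r}(p-1)p^{-i}.
\]
Summing over $1\leq r\leq e$ gives at most $p^{-2g}e+\sum_{i\leq2g}(p-1)p^{-i}c_i\leq p^{-g}e$.
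\end{proof}

\subsection{Proof of Proposition \ref{prop:first}}
Put $A=W[t]/(t^{e+1})$. We work modulo $t^{e+1}$ and compute $B_j=\la\Phi^j\xi,\xi\ra$ on each side of \eqref{eq:dwork}.

\begin{lemma}\label{lem:Bj}
For all $j\geq0$ we have $B_j\in A$ and $B_j\equiv\beta_jt^e\pmod p$ for some $\beta_j\in k$. Moreover $\beta_j=0$ for $j<n+\sigma_0$, and $\beta_{n+\sigma_0}\neq0$.
\end{lemma}

\begin{proof}
For $j=0$ this holds because $\omega$ is isotropic. We show by induction on $j\geq1$ that $\Phi^j\xi\in\bL\otimes_RA$ and that
\[
\Phi^j\xi\equiv\sum_{i=1}^j\sigma^{j-i}(\gamma_i)\,\Phi_0^{j-i}u\pmod p
\]
for suitable $\gamma_i\in A$. For $j=1$, this says that $\varphi_0$ kills $\omega$. If it holds for $j$, then
\begin{equation}\label{eq:Bj}
B_j\equiv\sum_{i=1}^j\sigma^{j-i}(\gamma_i)\,a_{j-i+1}\pmod p.
\end{equation}
So $B_j\in(p,t^e)$. As $\sigma(t^e)=0$ in $A$, the element $\gamma_{j+1}=p^{-1}\sigma(B_j)$ lies in $A$. By \eqref{eq:Phi}, $\Phi^{j+1}\xi=\Phi_0\Phi^j\xi+\gamma_{j+1}u$, which completes the induction.

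At $t=0$ we have $\Phi^j\xi=p\sigma^j\epsilon$. By \eqref{eq:epsilon}, this vector lies in $p\bL_P$ for $1\leq j\leq\sigma_0$, but not for $j=\sigma_0+1$. Hence $\gamma_1,\dots,\gamma_{\sigma_0}\in(p,t)$, and $\gamma_{\sigma_0+1}$ is a unit. In $A/p$, every $a_l$ is a multiple of $t^e$, and $a_n$ is the first that is nonzero. So the $i$th term of \eqref{eq:Bj} vanishes unless $i\geq\sigma_0+1$ and $j-i+1\geq n$. No term survives for $j<n+\sigma_0$, and exactly one survives for $j=n+\sigma_0$.
\end{proof}

We turn to the right side of \eqref{eq:dwork}. Since $p\cL\subset\cL_{e+1}$, Lemma \ref{lem:lift} shows that $\la v,\xi\ra\in A$ for every $v\in\cL$. We can therefore write
\[
\xi=x+y,\qquad x\in\cL'\otimes A,\quad y\in(\cL'')^\vee\otimes A,\qquad x(0)=0,\quad y(0)=p\epsilon.
\]
Let $q_j\in A/p$ be the reduction of $\la x,\sigma^jx\ra$. It vanishes for large $j$, because $x(0)=0$. Let $(\ ,\ )$ be the perfect pairing $p\la\ ,\ \ra$ on $(\cL'')^\vee$.

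Let $e'\in[1,e]$ be the largest integer for which we can write $y=py'+t^{e'}y''$ with $y',y''\in(\cL'')^\vee\otimes A$. Then $y'(0)=\epsilon$. Let $z\in(\cL'')^\vee\otimes k$ be the reduction of $y''(0)$, and put $z_j=(z,\sigma^j\epsilon)\in k$. Expanding $B_j=\la x,\sigma^jx\ra+\la y,\sigma^jy\ra$ modulo $t^{e'+1}$, and then reducing modulo $p$, we find
\begin{equation}\label{eq:compare}
0\equiv q_0+2z_0t^{e'},\qquad\beta_jt^e\equiv q_j+z_jt^{e'}\quad(j\geq1)\pmod{t^{e'+1}}.
\end{equation}
If $e'<e$, then $z\neq0$, while \eqref{eq:compare} gives $z_j=0$ for all large $j$. This is impossible, as any $2\sigma_0$ consecutive vectors $\sigma^j\epsilon$ form a basis. Hence $e'=e$, and every $q_j$ is a multiple of $t^e$.

For $v\in\cL''$ we now have $\lambda_v=(p^{-1}v,y)\equiv(p^{-1}v,z)\,t^e\pmod p$. So $\cL''\subset\cL_e$. Define $\rho\in[0,2\sigma_0]$ by
\[
p^\rho=[\cL'':\cL''\cap\cL_{e+1}].
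\]
The linear form $(\ \cdot\ ,z)$ factors through $Y\otimes k$, where $Y$ is a quotient of $(\cL'')^\vee/p$ of dimension $\rho$ over $\bF_p$. The image of $\epsilon$ is a cyclic vector for the bijection $\sigma$ of $Y\otimes k$, so any $\rho$ consecutive iterates of it span. Consequently, if $\rho$ consecutive $z_j$ vanish, then all $z_j$ vanish.

Let $g\geq0$ be the least integer such that $q_j=0$ for all $j>g$. Then
\begin{equation}\label{eq:g}
g\geq n+\sigma_0-\rho.
\end{equation}
Indeed, otherwise \eqref{eq:compare} would give $z_j=\beta_j$ for $n+\sigma_0-\rho\leq j\leq n+\sigma_0$. By Lemma \ref{lem:Bj}, the first $\rho$ of these numbers would vanish and the last would not.

Apply Lemma \ref{lem:gram} to $U=\cL'/p\cL'$ and the reduction of $x$; its conclusions are trivial when $g=0$. For $r\leq e$, Lemma \ref{lem:lift} shows that $\cL'\cap\cL_r$ is the preimage of $U_r$. Hence $[\cL:\cL_r]\geq[U:U_r]$, and we obtain
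\[
\sum_{r=1}^e\vol(\cL_r)\leq p^{-\sigma_0-g}e,\qquad[\cL:\cL_{e+1}]=[\cL:\cL_e]\,[\cL_e:\cL_{e+1}]\geq p^{2g+\rho}.
\]
Since $\rho\leq2\sigma_0$, the inequality \eqref{eq:g} gives $\sigma_0+g\geq n$ and $2g+\rho\geq2n$. This proves Proposition \ref{prop:first}, and with it Theorem \ref{thm:local}.\qed

\begin{remark}
When $h=1$, the inequality of Theorem \ref{thm:local} is always strict. Equality would give $\sum_{r\leq e}\vol(\cL_r)=e/p$, hence $\sigma_0=1$ and $\cL_e=\cL$. All $q_j$ would then vanish, and \eqref{eq:compare} would give $z_0=z_1=0\neq z_2$, which is impossible. So the NL locus of a generically ordinary curve is always infinite, as in \cite{MST22} and \cite{Tay25}.
\end{remark}

\section{Algebraization}\label{sec:alg}

It remains to prove Theorem \ref{thm:alg}. Let $P\in\cP$, and let $v_1,\dots,v_d\in\cL_{P,\infty}$ be independent modulo $p\cL_P$, where $d=N-2h$. They are endomorphisms of $\cA[p^\infty]$ over $k[\![t]\!]$, and so define horizontal $\Phi$-invariant elements of the module $\bL$ of Section \ref{sec:local}.

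Put $E=k(\!(t)\!)$, and let $T$ be the lattice of formal special endomorphisms over an algebraic closure $\overline E$. It is self-dual of rank $d$, by \S\ref{sub:newton}. The maps $\cL_P/p\to\bL_P/p$ and $\bL/p\to(\bL/p)\otimes_{k[\![t]\!]}\overline E$ are injective. So the $v_i$ are $\bF_p$-independent in $\bL/p$, and then in $T/p$. They therefore form a basis of $T$.

\subsection{Splitting the enlarged formal Brauer group}
Since $T$ is self-dual, the $v_i$ span a constant orthogonal direct summand of the $F$-crystal $\bL$. Its complement has generic slopes $\pm1/h$. Hence the Dieudonn\'e crystal of $\Psi_E$ is the direct sum of its parts of slopes $0$ and $1/h$. The Dieudonn\'e functor is fully faithful over a field with a finite $p$-basis \cite[Main Theorem 1]{dJ95}, so the connected-\'etale sequence of $\Psi_E$ splits.

Over any field, that sequence splits if and only if the schemes $\Psi[p^i]_{\mathrm{red}}$ are all \'etale. The extension $E/k(C)$ is separable, so passing to the reduced subscheme commutes with base change to $E$. The sequence therefore splits over $k(C)$.

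\subsection{The extra endomorphism}
Choose a finitely generated field $k_0\subset k$ over which $C$, $\iota$, $P$, $t$ and all endomorphisms of $\cA_P$ are defined. Let $D_0$ be the function field of the model of $C$ over $k_0$, and let $E_0=k_0(\!(t)\!)$ be its completion at $P$. The extension $E_0/D_0$ is separable. Hence $E_0\cap D_0^{\mathrm{perf}}=D_0$ inside $\overline E$.

As $P\in\cP$, the lattice $L_{P,1}\otimes\bZ_p$ has finite index in $\cL_P$, so all elements of $\cL_P$ are defined over $k_0$. Lifts of endomorphisms along nilpotent thickenings are unique. By flat descent, the $v_i$ are therefore defined over every $k_0[t]/(t^r)$, and so over $k_0[\![t]\!]$. The same holds for the nonzero endomorphism $w=v_1\wedge\dots\wedge v_d$.

Over the perfect field $D_0^{\mathrm{perf}}$, the isocrystal $\bL_\cris[1/p]$ is the direct sum $M_-\oplus M_0\oplus M_+$ of its slope parts. Its determinant is trivialized by $\zeta$, and $M_-$ is dual to $M_+$. So $\wedge^dM_0$ has a $\Phi$-invariant generator. Over $\overline E$ this generator spans $\wedge^dT\otimes\bQ=\bQ_pw$. After multiplying $w$ by a power of $p$, we may thus assume that it is an endomorphism of $\cA[p^\infty]$ over $D_0^{\mathrm{perf}}$, as well as over $E_0$. In a $D_0$-basis of the Hopf algebra of $\cA[p^i]$, its matrix has entries in both fields, and hence in $D_0$.

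By \cite[Theorem 2.6]{dJ98}, $\End(\cA_{D_0}[p^\infty])=\End(\cA_{D_0})\otimes\bZ_p$, because $D_0$ is finitely generated. Endomorphisms of the generic fiber extend over the smooth curve $C$, so $w\in\End(\cA|_C)\otimes\bZ_p$. Now specialize to $P$. The two $\bQ$-subspaces
\[
\End(\cA|_C)\otimes\bQ\qquad\text{and}\qquad{\textstyle\bigwedge^d}L_{P,1}\otimes\bQ
\]
of $\End(\cA_P)\otimes\bQ$ both contain $w$ after tensoring with $\bQ_p$. They therefore have a nonzero common element $\psi$. Its $\ell$-adic realization lies in $\wedge^d\bL_\ell\otimes\bQ$ at $P$, and hence on all of $C$. This proves Theorem \ref{thm:alg}, and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
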